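\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\cs}{2^{\omega}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\cyl}{\mathrm{cyl}}

\begin{document}

\title[Complexity of recursive isomorphism]{Complexity of recursive
isomorphism and one-one reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

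\begin{abstract}
We compare preorders and equivalence relations from computability theory on
the space of all sets of natural numbers. We show that there is a continuous
function $g$ such that
\[ x\le_1 y \iff g(x)\le_m g(y) \]
for all sets $x,y$. Hence recursive isomorphism and many-one equivalence are
Borel bireducible. Arithmetical and hyperarithmetical isomorphism of sets
also reduce to recursive isomorphism. We characterize, by a coloring
condition, the Borel group actions that reduce uniformly to recursive
isomorphism. It follows that recursive isomorphism is not uniformly
universal, which answers a question of Marks. Whether it is universal
without the uniformity requirement remains open.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure the difficulty of a classification problem is to translate
it into another one. Computability theory supplies classical examples. A set
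$x$ is Turing reducible to a set $y$ exactly when the jump $x'$ is one-one
reducible to $y'$. Likewise, $x$ is many-one reducible to $y$ exactly when
$x\times\w$ is one-one reducible to $y\times\w$. In each case a single
operation, applied to the two sets separately, turns one relation into the
other. The general notion is as follows.

\begin{definition}\label{def:reduction}
Let $R$ and $S$ be binary relations on sets $X$ and $Y$. A function
$f\colon X\to Y$ is a \emph{reduction} of $R$ to $S$ if
\[ x\,R\,y \iff f(x)\,S\,f(y) \]
for all $x,y\in X$.
\end{definition}

By Myhill's theorem \cite{Myhill}, two sets are one-one reducible to each
other if and only if a computable permutation of $\w$ maps one onto the
other. So both examples give reductions to \emph{recursive isomorphism}. This
paper is about how much can be reduced to recursive isomorphism, and what it
can be reduced to.

\subsection*{Computable and Borel reductions}
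For relations on $\w$ one asks that $f$ be computable. Ianovski, Miller, Ng
and Nies \cite{IMNN} showed that several preorders from computability theory
are complete, in this sense, at their level of the arithmetical hierarchy.
For instance, Turing reducibility on the r.e.\ sets is a $\Sigma^0_4$-complete
preorder. Fokina, Friedman and Nies \cite{FFN} showed that one-one equivalence
and many-one equivalence on the r.e.\ sets are both $\Sigma^0_3$-complete
equivalence relations. In particular each of these two reduces to the other.

For relations on the space $\cs$ of all sets one asks that $f$ be Borel. The
degree notions are now \emph{countable Borel equivalence relations}, meaning
that they are Borel and have countable classes. Such a relation is called
\emph{universal} if all the others are Borel reducible to it. Here the
completeness questions have proved much harder. Only recently did Steifer
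\cite{Steifer} show that Turing equivalence is not universal.

\subsection*{Universality}
Dougherty and Kechris \cite{DK} asked whether recursive isomorphism on $\cs$
is universal. It is known to be universal on $\w^\w$ \cite{DK}, on $5^\w$
\cite{ACH}, and on $3^\w$ \cite{Marks}. Marks \cite{Marks} showed that on
$\cs$ it is universal modulo null sets, so that the usual measure-theoretic
arguments cannot give a negative answer. He conjectured that the answer is
nevertheless negative.

The standard universality proofs are \emph{uniform}: a witness that $f(x)$
and $f(y)$ are equivalent depends only on a witness that $x$ and $y$ are.
Marks proved that many-one equivalence is not uniformly universal
\cite[Theorem 1.6(5)]{Marks}. His argument applies to relations closed under
uniform joins. Recursive isomorphism is not of this kind, because the join of
infinitely many copies of $x$ is $x\times\w$, which need not be one-one
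reducible to $x$. He left open whether recursive isomorphism is uniformly
universal. Day and Marks \cite{DM} later showed that many-one equivalence is
universal if a question of Slaman and Steel has a positive answer.

In Section~\ref{sec:uniform} we show that recursive isomorphism is \emph{not}
uniformly universal. In fact we determine which Borel actions of countable
groups reduce to it uniformly. They are the actions satisfying a condition on
Borel $2$-colorings, and exactly the same actions reduce uniformly to many-one
equivalence. So the coloring obstruction found by Marks is the only
obstruction to a uniform reduction.

We do not settle the question of Dougherty and Kechris for arbitrary Borel
reductions. We do show that it has the same answer as the question for
many-one equivalence, and that this answer is negative if Marks's conjecture
that universality implies uniform universality is true.

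\subsection*{Preorders}
As in \cite{IMNN}, the comparison of the equivalence relations comes from a
comparison of preorders. In Section~\ref{sec:preorders} we construct a
continuous reduction of one-one reducibility to many-one reducibility. This
goes in the opposite direction to the classical map $x\mapsto x\times\w$, and
it embeds the one-one degrees into the many-one degrees. The construction
also handles one-one reducibility relative to any countable Turing ideal.
Thus allowing arithmetical or hyperarithmetical permutations does not make
the isomorphism problem for sets any harder.

Several ingredients come from earlier work. The coding of an orbit into a
single set, and the diagonalization in Theorem~\ref{thm:char}, follow the
universality proofs in \cite{ACH,MSS,Marks}. Marks \cite{Marks} discovered the
role of Borel colorings, and the proof of Theorem~\ref{thm:notuu} uses his
game argument for many-one equivalence. Noncomputable coding locations also
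occur in \cite{DM}. The main new point is that the bits of a set can
themselves serve as the colorings. This rests on Lemma~\ref{lem:myhill}, which
adapts Myhill's argument to a situation where each available injection may be
used only once.

\section{Preliminaries}\label{sec:prelim}

We identify subsets of $\w$ with elements of $\cs$. Thus $x\le_m y$ means that
$x=y\circ s$ for some computable $s\colon\w\to\w$. We write $x\le_1 y$ if $s$
can be chosen injective, and $x\cong y$ if it can be chosen bijective.

A \emph{Turing ideal} is a nonempty collection $\II$ of functions closed under
joins and closed downward under Turing reducibility. Allowing $s\in\II$ gives
relations $\le_m^\II$, $\le_1^\II$ and $\cong^\II$. The symmetric parts of the
preorders are denoted $\equiv_m^\II$ and $\equiv_1^\II$. Myhill's theorem
relativizes, so $\equiv_1^\II$ and $\cong^\II$ coincide. Note that a reduction
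between two preorders is also a reduction between their symmetric parts.

\begin{fact}\label{fact:cyl}
The continuous map given by $\cyl(x)(\la n,k\ra)=x(n)$ reduces $\le_m^\II$ to
$\le_1^\II$.
\end{fact}

\begin{proof}
If $x=y\circ s$, then $\la n,k\ra\mapsto\la s(n),\la n,k\ra\ra$ is a one-one
reduction of $\cyl(x)$ to $\cyl(y)$. For the converse, use
$x\equiv_m\cyl(x)$.
\end{proof}

Let a countable group $\Gamma$ act in a Borel way on a standard Borel space
$X$, with orbit equivalence relation $E$. A Borel reduction
$f\colon X\to\cs$ of $E$ to $\equiv_m$ is \emph{uniform} if for each
$\gamma\in\Gamma$ there is a computable function $s_\gamma$ such that
\begin{equation}\label{eq:uniform}
 f(\gamma x)=f(x)\circ s_\gamma \quad\text{for all }x\in X.
\end{equation}
For a uniform reduction to $\equiv_1$ we require the $s_\gamma$ to be
injections, and for a uniform reduction to $\cong$ we require them to be
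permutations. This is the definition of \cite{Marks}, specialized to group
actions. If one of these relations is uniformly universal, then every Borel
action of a countable group has a uniform reduction to it.

A \emph{coloring} of $X$ is a Borel function $X\to\{0,1\}$. For each standard
Borel space $X$ we fix colorings $\iota_0,\iota_1,\ldots$ that separate its
points. Since a Borel injection has Borel range and Borel inverse
\cite[15.2]{Kechris}, we have the following.

\begin{fact}\label{fact:decode}
For any colorings $e_0,e_1,\ldots$ of $X$ there is a Borel function
$G\colon X\to X$ such that, for all $x,y\in X$, if $\iota_k(y)=e_k(x)$ for
every $k$, then $y=G(x)$. \qed
\end{fact}

For a countable group $\Lambda$, let $\Free(\Lambda)$ be the set of points
with trivial stabilizer in the shift action of $\Lambda$ on $(\cs)^\Lambda$.
We will need one case of a theorem that Marks proved using Borel determinacy.

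\begin{theorem}[{\cite[Theorem 1.2]{Marks}}]\label{thm:marks}
Let $\Lambda$ be freely generated by $h_0,h_1,\ldots$, and let
$(A_i)_{i\in\w}$ be a Borel partition of $\Free(\Lambda)$. Then there are an
index $i$ and a continuous map $e\colon\Free(\ZZ)\to A_i$ such that
$e(Sz)=h_i\,e(z)$ for all $z$, where $S$ is the shift on $\Free(\ZZ)$.
\end{theorem}

\section{The method of hidden generators}\label{sec:method}

In this section we set up the coding used for both of our reductions, and
prove the lemma that produces one-one reductions.

\subsection{The coding}
Let $M$ be either the free monoid or the free group on the alphabet $\w$. We
write $\eps$ for the empty word. In the group case words are reduced, and $a$
and $a^{-1}$ count as occurrences of the same letter. Fix an immune set
$H\subseteq\w$, that is, an infinite set with no infinite r.e.\ subset. Call a
word \emph{live} if all its letters are in $H$. The live words form a free
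monoid, respectively a free group, on the infinite set $H$. We denote it
by $M_H$.

Suppose that $M_H$ acts by Borel maps on a standard Borel space $X$. Given a
sequence $c=(c_n)_{n\in\w}$ of colorings of $X$, define a Borel function
$g_c\colon X\to 2^{M\times\w}$ by
\[
g_c(x)(w,n)=\begin{cases} c_n(wx), & \text{if $w$ is live,}\\
0, & \text{otherwise.}\end{cases}
\]
We identify $M\times\w$ with $\w$ by a computable bijection.

\begin{fact}\label{fact:invariant}
If $v$ is live, then $g_c(vx)=g_c(x)\circ t_v$ for all $x$, where
$t_v(w,n)=(wv,n)$. The function $t_v$ is a computable injection, and in the
group case it is a permutation.
\end{fact}

\begin{proof}
The word $wv$ is live if and only if $w$ is live.
\end{proof}

It remains to choose $c$ so that there are no unintended reductions. A
\emph{condition} is a family $(c_n)_{n\in D}$ of colorings whose domain $D$ is
a computable, coinfinite subset of $\w$. A \emph{completion} of it is any
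extension to a sequence of colorings indexed by all of $\w$.

Suppose we have countably many requirements on $c$, and that for each
requirement, every condition has an extension all of whose completions meet
it. Then some $c$ meets all the requirements. To obtain it, take a chain of
conditions that treats the requirements in turn, and after each step assign
the constant coloring $0$ to the least index outside the domain. The chain
need not be effective.

\subsection{Analysis of a many-one reduction}
Let $\sigma\colon M\times\w\to M\times\w$ be computable. A condition
\emph{refutes} $\sigma$ if there are no completion $c$ and points $x,y$ with
$g_c(x)=g_c(y)\circ\sigma$.

\begin{lemma}\label{lem:cases}
Let $(c_n)_{n\in D}$ be a condition, and let $U$ be an infinite computable set
disjoint from $D$. Suppose that no extension of the condition by at most two
constant colorings refutes $\sigma$. Then there is a computable sequence
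$n_0<n_1<\cdots$ in $U$ with the following properties, where
$(w_k,m_k)=\sigma(\eps,n_k)$.
\begin{itemize}
\item[(a)] The words $w_k$ are live, and together they contain only finitely
many letters.
\item[(b)] Either $m_k=n_k$ for all $k$ (the \emph{diagonal case}), or
$m_k\in D$ for all $k$ (the \emph{old case}).
\end{itemize}
For any completion $c$, the equality $g_c(x)=g_c(y)\circ\sigma$ implies
\begin{equation}\label{eq:basic}
 c_{n_k}(x)=c_{m_k}(w_k y)\quad\text{for all }k.
\end{equation}
\end{lemma}

\begin{proof}
Let $n\in U$ and $\sigma(\eps,n)=(w,m)$. The equality
$g_c(x)=g_c(y)\circ\sigma$ implies $c_n(x)=g_c(y)(w,m)$. If $w$ were not live,
we could refute $\sigma$ by making $c_n$ constantly $1$. If $m$ were not in
$D\cup\{n\}$, we could refute $\sigma$ by making $c_n$ constantly $1$ and
$c_m$ constantly $0$. So $w$ is live, and $m=n$ or $m\in D$.

The letters occurring in these words $w$, as $n$ ranges over $U$, form an
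r.e.\ subset of $H$. Hence there are only finitely many of them. The
alternatives $m=n$ and $m\in D$ divide $U$ into two computable sets. Let
$(n_k)$ list an infinite one in increasing order. Then \eqref{eq:basic}
follows from the definition of $g_c$.
\end{proof}

\subsection{Assembling an injection}
In the diagonal case we will be presented with a sequence of injections, and
each of them will give us information about just one bit, which we may choose.
The next lemma says that this is enough.

\begin{lemma}\label{lem:myhill}
Let $r_0,r_1,\ldots$ be injections from $\w$ to $\w$, uniformly computable
from an oracle $z$. There are a $z$-computable sequence $(p_k)_{k\in\w}$ of
numbers and a $z$-computable injection $t$ such that, for all $x,y\in\cs$,
\begin{equation}\label{eq:myhill}
 \bigl[\,\forall k\ \ x(p_k)=y(r_k(p_k))\,\bigr]\ \Longrightarrow\ x=y\circ t.
\end{equation}
\end{lemma}

\begin{proof}
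At the beginning of stage $n$ we have defined distinct values
$t(0),\ldots,t(n-1)$, and we have defined $p_k$ for all $k$ below some number
$K$. We maintain that the equations in \eqref{eq:myhill} for $k<K$ imply
$x(j)=y(t(j))$ for all $j<n$. We start with $n=K=0$.

For $k\ge K$ define the \emph{pattern} of $k$ to be the function
$\theta_k\colon\{0,\ldots,n\}\to\{0,\ldots,n-1\}\cup\{*\}$ given by
\[
\theta_k(i)=\begin{cases} j, & \text{if $j<n$ and $r_k(i)=t(j)$,}\\
 *, & \text{if there is no such $j$.}\end{cases}
\]
There are only finitely many patterns. So by a $z$-computable search we find
$K\le k_0<\cdots<k_n$ with a common pattern $\theta$.

Let $i_0=n$, and let $i_{l+1}=\theta(i_l)$ as long as this value is not $*$.
Since the $r_k$ are injective, $\theta$ takes no value other than $*$ twice.
Also, $n$ is not a value of $\theta$. Hence the sequence $i_0,i_1,\ldots$ has
no repetitions, and there is $d\le n$ with $\theta(i_d)=*$. Define
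\[ p_{k_l}=i_l\quad(l\le d),\qquad t(n)=r_{k_d}(i_d). \]
Let $p_k=0$ for the other $k$ with $K\le k\le k_n$, and replace $K$ by
$k_n+1$. Since $\theta(i_d)=*$, the value $t(n)$ is new.

Suppose that $x,y$ satisfy all the equations specified so far. For $l<d$ we
have
\[ x(i_l)=y(r_{k_l}(i_l))=y(t(i_{l+1}))=x(i_{l+1}), \]
where the last equality is the inductive hypothesis. Moreover
$x(i_d)=y(r_{k_d}(i_d))=y(t(n))$. Therefore $x(n)=x(i_0)=y(t(n))$, which
completes the stage.
\end{proof}

\section{One-one reducibility reduces to many-one
reducibility}\label{sec:preorders}

\begin{theorem}\label{thm:main}
Let $\II$ be a countable Turing ideal. There is a continuous function
$g\colon\cs\to\cs$ such that for all $x,y$,
\[ x\le_1^\II y\iff g(x)\le_1 g(y)\iff g(x)\le_m g(y). \]
In fact, each coordinate function of $g$ is either constant or of the form
$x\mapsto x(p)$ for some $p\in\w$.
\end{theorem}

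\begin{proof}
\emph{Requirements.} Let $M$ be the free monoid. List the injections in $\II$
as $(s_a)_{a\in H}$, and let $M_H$ act on $\cs$ by $a\,y=y\circ s_a$. For a
live word $w=a_1\cdots a_l$ we then have $wy=y\circ s_w$, where
$s_w=s_{a_l}\circ\cdots\circ s_{a_1}$. We will take $g=g_c$ for a sequence $c$
that meets, for each computable $\sigma$, the requirement
\[ R_\sigma:\quad \forall x,y\ \bigl[\,g_c(x)=g_c(y)\circ\sigma\
\Longrightarrow\ x\le_1^\II y\,\bigr]. \]

To treat constants and bits together, add two symbols $\bot,\top$ to $\w$. Put
$x(\bot)=0$ and $x(\top)=1$ for every $x\in\cs$, and let every $s_w$ fix both
symbols. We use only conditions of the form
\[ c_n(x)=x(\pi(n))\qquad(n\in D), \]
where $\pi\colon D\to\w\cup\{\bot,\top\}$ is computable from a member of
$\II$. This class of conditions is closed under adding finitely many constant
colorings.

\smallskip
\emph{Construction.} Given such a condition and a computable $\sigma$, we find
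an extension in the same class that ensures $R_\sigma$. If adding at most two
constant colorings refutes $\sigma$, we do so. Otherwise, split the complement
of $D$ into two infinite computable sets, and apply Lemma~\ref{lem:cases} with
$U$ one of them. The other set keeps the domain coinfinite. We obtain
sequences $n_k$, $w_k$ and $m_k$.

Let $r_k=s_{w_k}$. The computable sequence $(w_k)$ involves only finitely many
letters. Hence a single $z\in\II$ computes both $\pi$ and the sequence
$(r_k)$.

\smallskip
\noindent{\it Case 1.} $m_k=n_k$ for all $k$. Take $(p_k)$ and $t$ from
Lemma~\ref{lem:myhill}, and set $\pi(n_k)=p_k$. Then \eqref{eq:basic} says
that $x(p_k)=y(r_k(p_k))$ for all $k$. It implies $x=y\circ t$, and so
$x\le_1^\II y$.

\smallskip
\noindent{\it Case 2.} $m_k\in D$ for all $k$. Let $q(k)=r_k(\pi(m_k))$. The
function $q$ is $z$-computable, and \eqref{eq:basic} says that
$c_{n_k}(x)=y(q(k))$ for all $k$.

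If $q(k)\in\{\bot,\top\}$ for some $k$, we could refute $\sigma$ by letting
$\pi(n_k)$ be the other symbol. If $q(k)=q(l)$ for some $k\ne l$, we could
refute $\sigma$ by letting $\pi(n_k)=\bot$ and $\pi(n_l)=\top$. We have
assumed that no such refutation exists, so $q$ is an injection from $\w$ to
$\w$. Set $\pi(n_k)=k$. Then \eqref{eq:basic} says that $x=y\circ q$, and
again $x\le_1^\II y$.

\smallskip
In both cases the new domain is computable and coinfinite, and the new $\pi$
is $z$-computable.

\smallskip
\emph{Verification.} Let $c$ be the union of a chain of these conditions
meeting every $R_\sigma$, and let $g=g_c$. Its coordinates have the stated
form, so $g$ is continuous. If $x\le_1^\II y$, then $x=ay$ for some $a\in H$,
so $g(x)\le_1 g(y)$ by Fact~\ref{fact:invariant}. This implies
$g(x)\le_m g(y)$. Finally, if $g(x)\le_m g(y)$ via $\sigma$, then
$x\le_1^\II y$ by $R_\sigma$.
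\end{proof}

Take $\II$ to be the ideal of computable functions, and use
Fact~\ref{fact:cyl} for the reverse direction. We obtain the following.

\begin{cor}\label{cor:bired}
The preorders $\le_1$ and $\le_m$ on $\cs$ are continuously reducible to each
other. So are recursive isomorphism and many-one equivalence. In particular,
recursive isomorphism is a universal countable Borel equivalence relation if
and only if many-one equivalence is.
\end{cor}

For a general ideal, the theorem and Fact~\ref{fact:cyl} show that recursive
isomorphism is complete among its relativizations.

\begin{cor}\label{cor:ideals}
For every countable Turing ideal $\II$, the relations $\cong^\II$ and
$\equiv_m^\II$ are continuously reducible to recursive isomorphism. This
applies to isomorphism of sets via arithmetical permutations, and to
isomorphism via hyperarithmetical permutations.
\end{cor}

\section{Uniform reductions to recursive isomorphism}\label{sec:uniform}

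Throughout this section, $\Gamma$ is a countable group acting in a Borel way
on a standard Borel space $X$, and $E$ is the orbit equivalence relation.

\subsection{Separated actions}
Call a sequence in $\Gamma$ \emph{effective} if it is represented by a
computable sequence of words over some finite subset of $\Gamma$.

\begin{definition}\label{def:sep}
The action is \emph{separated} if, for any two effective sequences
$(\gamma_k)$ and $(\delta_k)$, there are colorings $a_k,b_k$ of $X$ such that
for all $x,y\in X$,
\begin{equation}\label{eq:sep}
 \bigl[\,\forall k\ \ a_k(x)=a_k(\gamma_k y)\ \text{ and }\
 b_k(y)=b_k(\delta_k x)\,\bigr]\ \Longrightarrow\ x\,E\,y.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:char}
The following are equivalent.
\begin{itemize}
\item[(i)] The action is separated.
\item[(ii)] There is a uniform reduction of $E$ to $\cong$.
\item[(iii)] There is a uniform reduction of $E$ to $\equiv_1$.
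\item[(iv)] There is a uniform reduction of $E$ to $\equiv_m$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii).

\smallskip
\emph{Each of (iii) and (iv) implies (i).} Let $f$ be a uniform reduction, and
let $(\gamma_k)$ and $(\delta_k)$ be effective. By \eqref{eq:uniform} we have
$f(\alpha\beta y)=f(y)\circ s_\beta\circ s_\alpha$. The words for the
$\gamma_k$ involve only finitely many elements of $\Gamma$. So by composing
the corresponding functions we obtain a uniformly computable sequence $(r_k)$
with
\[ f(\gamma_k y)=f(y)\circ r_k\quad\text{for all $k$ and $y$.} \]

Under (iv), let $a_k(x)=f(x)(k)$. The equations $a_k(x)=a_k(\gamma_ky)$ then
say that $f(x)(k)=f(y)(r_k(k))$, so together they imply $f(x)\le_m f(y)$.

Under (iii), the $r_k$ are injective. Take $(p_k)$ from
Lemma~\ref{lem:myhill}, and let $a_k(x)=f(x)(p_k)$. The equations now say that
$f(x)(p_k)=f(y)(r_k(p_k))$, so together they imply $f(x)\le_1 f(y)$.

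In either case, choose the $b_k$ in the same way from $(\delta_k)$. The
hypothesis of \eqref{eq:sep} then implies $f(x)\equiv_m f(y)$, respectively
$f(x)\equiv_1 f(y)$. As $f$ is a reduction, $x\,E\,y$.

\smallskip
\emph{(i) implies (ii) and (iv).} Let $M$ be the free group. Let $M_H$ act on
$X$ through a homomorphism onto $\Gamma$. We meet, for all computable $\sigma$
and $\tau$, the requirement
\[ R_{\sigma,\tau}:\quad \forall x,y\ \bigl[\,g_c(x)=g_c(y)\circ\sigma\
\text{ and }\ g_c(y)=g_c(x)\circ\tau\ \Longrightarrow\ x\,E\,y\,\bigr]. \]
By Fact~\ref{fact:invariant}, $g_c$ will then be a uniform reduction both to
$\cong$ and to $\equiv_m$.

Let a condition with domain $D$ be given. If some extension refutes $\sigma$
or $\tau$, we take it. Otherwise, split the complement of $D$ into three
infinite computable sets $U,U',U''$. We will leave $U''$ outside the domain.
Apply Lemma~\ref{lem:cases} to $\sigma$ and $U$, obtaining $n_k,w_k,m_k$, and
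to $\tau$ and $U'$, obtaining $n'_k,w'_k,m'_k$. Let $\gamma_k$ and $\delta_k$
be the images in $\Gamma$ of $w_k$ and $w'_k$. These sequences are effective,
by part (a) of the lemma. For any completion, the hypothesis of
$R_{\sigma,\tau}$ implies that for all $k$,
\begin{equation}\label{eq:both}
 c_{n_k}(x)=c_{m_k}(\gamma_k y)\quad\text{and}\quad
 c_{n'_k}(y)=c_{m'_k}(\delta_k x).
\end{equation}

\noindent{\it Case 1.} Both $\sigma$ and $\tau$ fall under the diagonal case.
Take $a_k,b_k$ as in Definition~\ref{def:sep}, and set $c_{n_k}=a_k$ and
$c_{n'_k}=b_k$. Then \eqref{eq:both} implies $x\,E\,y$.

\smallskip
\noindent{\it Case 2.} One of them falls under the old case. By symmetry we
may assume that it is $\sigma$, so that $m_0\in D$. First set
$c_{n'_k}=\iota_k$ for all $k$. Each $m'_k$ either equals $n'_k$ or lies in
$D$, so all the colorings $c_{m'_k}$ are now defined. By
Fact~\ref{fact:decode} there is a Borel function $G$ such that the right-hand
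equations in \eqref{eq:both} imply $y=G(x)$. Now set
\[ c_{n_0}(x)=1-c_{m_0}(\gamma_0\,G(x)). \]
If the right-hand equations hold, then the left-hand equation for $k=0$ fails.
So $R_{\sigma,\tau}$ is met vacuously.
\end{proof}

Up to bireducibility, this also describes the relations that reduce to
recursive isomorphism by an arbitrary Borel function.

\begin{cor}\label{cor:nonuniform}
A countable Borel equivalence relation is Borel reducible to recursive
isomorphism if and only if it is Borel bireducible with the orbit equivalence
relation of a separated action.
\end{cor}

\begin{proof}
The implication from right to left is part of the theorem. Conversely, let $f$
be a Borel reduction of a countable Borel equivalence relation $F$ to $\cong$.
Then $f$ is countable-to-one. Hence the Borel set
$\{(y,x)\colon y\cong f(x)\}$ has countable sections. By the Lusin--Novikov
theorem \cite[18.10]{Kechris}, its projection $Y\subseteq\cs$ is Borel, and
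there is a Borel function $f'$ on $Y$ with $y\cong f(f'(y))$. The maps $f$ and
$f'$ show that $F$ is bireducible with the restriction of $\cong$ to $Y$.

The group of computable permutations acts on $Y$ by $s\,y=y\circ s^{-1}$, and
this restriction is its orbit equivalence relation. The inclusion of $Y$ in
$\cs$ is a uniform reduction, so the action is separated.
\end{proof}

\subsection{Recursive isomorphism is not uniformly universal}

\begin{theorem}\label{thm:notuu}
There is a free Borel action of the free group $\FF_2$ that has no uniform
reduction to $\cong$ or to $\equiv_1$. Hence recursive isomorphism on $\cs$ is
not uniformly universal.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:char} it suffices to find a free action that is not
separated. Let $\FF_2=\la\alpha,\beta\ra$, and let $\Delta$ be the free group
on $\alpha,\beta$ and a third generator $\zeta$. The elements
$u_i=\alpha^i\beta\alpha^{-i}$ for $i\in\w$, together with $\zeta$, form a
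free basis of a subgroup of $\Delta$. Let
\[ h_{2k}=u_{2k}\,\zeta,\qquad h_{2k+1}=\zeta^{-1}u_{2k+1}. \]
The $h_i$ together with $\zeta$ form another basis of the same subgroup. So
the $h_i$ freely generate a subgroup $\Lambda$ of $\Delta$.

Let $X$ be the quotient of $\Delta\times\Free(\Lambda)$ in which
$(\eta\lambda,z)$ is identified with $(\eta,\lambda z)$ for
$\lambda\in\Lambda$. It is a disjoint union of copies of $\Free(\Lambda)$, one
for each coset of $\Lambda$, so it is a standard Borel space. Multiplication
on the left gives a free Borel action of $\Delta$ on $X$. We regard
$\Free(\Lambda)$ as a subset of $X$ via $z\mapsto(1,z)$, which respects the
action of $\Lambda$. Now restrict the action on $X$ to $\FF_2$. By freeness,
$x$ and $\zeta x$ never lie in the same $\FF_2$-orbit.

Suppose that colorings $a_k,b_k$ satisfy \eqref{eq:sep} for the effective
sequences $\gamma_k=u_{2k}$ and $\delta_k=u_{2k+1}$. Let
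\[ d_{2k}(x)=a_k(x),\qquad d_{2k+1}(x)=b_k(\zeta x). \]
For $y=\zeta x$, the hypothesis of \eqref{eq:sep} says precisely that
$d_i(x)=d_i(h_ix)$ for all $i$. Its conclusion is false. So for each
$x\in\Free(\Lambda)$ there is a least $i$ with $d_i(x)\neq d_i(h_ix)$. Let
$A_i$ be the set of those $x$ for which this least index is $i$.

Take $i$ and $e\colon\Free(\ZZ)\to A_i$ from Theorem~\ref{thm:marks}. The
coloring $d=d_i\circ e$ satisfies $d(Sz)\ne d(z)$ for every
$z\in\Free(\ZZ)$. Give $(\cs)^\ZZ$ the product of the fair-coin measures, so
that $\Free(\ZZ)$ is conull. The set $d^{-1}(0)$ then has measure $1/2$ and is
invariant under $S^2$. This contradicts the ergodicity of $S^2$.
\end{proof}

Marks conjectured that a universal countable Borel equivalence relation is
uniformly universal, however it is generated \cite[Conjecture 1.4]{Marks}.
Separately, he conjectured that recursive isomorphism on $\cs$ is not
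universal \cite[Conjecture 1.9]{Marks}.

\begin{cor}
The first of these conjectures implies the second. \qed
\end{cor}

\subsection{Further relations that reduce to recursive isomorphism}
Steifer's proof that Turing equivalence is not universal shows that two
disjoint copies of it do not reduce to one copy \cite{Steifer}. Recursive
isomorphism has no obstruction of that kind.

\begin{proposition}\label{prop:products}
The product of recursive isomorphism with itself, and its product with
equality on $\cs$, are Borel reducible to recursive isomorphism.
\end{proposition}

\begin{proof}
The action of the computable permutations on $\cs$ is separated, by
Theorem~\ref{thm:char}. The action of the trivial group on $\cs$ is separated
as well: take $a_k=b_k=\iota_k$. So it suffices to show that if the actions of
$\Gamma_0$ on $X_0$ and of $\Gamma_1$ on $X_1$ are separated, then so is the
product action of $\Gamma_0\times\Gamma_1$.

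Let two effective sequences in $\Gamma_0\times\Gamma_1$ be given. The first
coordinates of their terms of even index form two effective sequences in
$\Gamma_0$. For these indices, use colorings that depend only on the
coordinate in $X_0$ and satisfy \eqref{eq:sep} there. Treat the odd indices in
the same way, using $\Gamma_1$ and $X_1$. The resulting equations imply
equivalence in both coordinates.
\end{proof}

Myasnikov and Osin \cite{MO} call a finitely generated group
\emph{algorithmically finite} if no computable sequence of words represents
pairwise distinct elements. They constructed infinite, and even non-amenable,
groups of this kind. In contrast to Theorem~\ref{thm:notuu}, we have the
following.

\begin{theorem}\label{thm:algfin}
Every Borel action of an algorithmically finite group has a uniform reduction
to recursive isomorphism.
\end{theorem}

\begin{proof}
We show that the action is separated. Let $(\gamma_k)$ and $(\delta_k)$ be
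effective. There are $i\ne j$ with $\gamma_i=\gamma_j$; call this element
$\gamma$. Let $b_k=\iota_k$ for all $k$, and let the $a_k$ for
$k\notin\{i,j\}$ also run through $\iota_0,\iota_1,\ldots$. By
Fact~\ref{fact:decode} there are Borel functions $G$ and $G'$ such that the
equations of \eqref{eq:sep} for these colorings imply $y=G(x)$ and $x=G'(y)$.

Let $B$ be the Borel set of all $x$ such that $G'(G(x))=x$ and $G(x)$ is not
in the orbit of $x$. On $B$ the function $h(x)=\gamma\,G(x)$ is injective and
has no fixed point. So the Borel graph on $X$ with edges $\{x,h(x)\}$, for
$x\in B$, has degree at most $2$. By \cite[Proposition 4.6]{KST} there is a
Borel function $\kappa\colon X\to\{0,1,2\}$ that takes different values at
adjacent vertices. Let $a_i(x)$ and $a_j(x)$ be the two binary digits of
$\kappa(x)$.

Suppose that $x$ and $y$ lie in different orbits and satisfy all the equations
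of \eqref{eq:sep}. Then $x\in B$ and $\gamma y=h(x)$. The equations for $a_i$
and $a_j$ give $\kappa(x)=\kappa(h(x))$, a contradiction.
\end{proof}

\section{Discussion and open questions}

By Corollary~\ref{cor:nonuniform}, the question of Dougherty and Kechris is
equivalent to the following.

\begin{question}
Is there a separated action whose orbit equivalence relation is universal?
\end{question}

Theorem~\ref{thm:notuu} does not answer this, because it concerns one
particular action, and a different action with the same orbits might be
separated. By Theorem~\ref{thm:algfin}, a universal action of an
algorithmically finite group would give a positive answer.

A group that contains $\FF_2$ has a Borel action that is not separated: induce
up the action in Theorem~\ref{thm:notuu}. Theorem~\ref{thm:algfin} gives a
partial converse.

\begin{question}
If a countable group does not contain $\FF_2$, are all its Borel actions
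separated?
\end{question}

Finally, Corollary~\ref{cor:ideals} leaves open whether a larger ideal can
make the isomorphism problem strictly easier.

\begin{question}
Is recursive isomorphism Borel reducible to $\cong^\II$ for every countable
Turing ideal $\II$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACH} A. Andretta, R. Camerlo and G. Hjorth, \emph{Conjugacy
equivalence relation on subgroups}, Fund. Math. 167 (2001), 189--212.

\bibitem{DM} A. R. Day and A. S. Marks, \emph{On a question of Slaman and
Steel}, arXiv:2004.00174.

\bibitem{DK} R. Dougherty and A. S. Kechris, \emph{How many Turing degrees are
there?}, in: Computability Theory and Its Applications, Contemp. Math. 257,
Amer. Math. Soc., 2000, 83--94.

\bibitem{FFN} E. Fokina, S.-D. Friedman and A. Nies, \emph{Equivalence
relations that are $\Sigma^0_3$ complete for computable reducibility}, in:
WoLLIC 2012, Lecture Notes in Comput. Sci. 7456, Springer, 2012, 26--33.

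\bibitem{IMNN} E. Ianovski, R. Miller, K. M. Ng and A. Nies, \emph{Complexity
of equivalence relations and preorders from computability theory},
J. Symb. Log. 79 (2014), 859--881; arXiv:1302.0580.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KST} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel
chromatic numbers}, Adv. Math. 141 (1999), 1--44.

\bibitem{Marks} A. S. Marks, \emph{Uniformity, universality, and computability
theory}, J. Math. Log. 17 (2017); numbering as in arXiv:1606.01976.

\bibitem{MSS} A. Marks, T. Slaman and J. Steel, \emph{Martin's conjecture,
arithmetic equivalence, and countable Borel equivalence relations},
arXiv:1109.1875.

\bibitem{MO} A. Myasnikov and D. Osin, \emph{Algorithmically finite groups},
J. Pure Appl. Algebra 215 (2011), 2789--2796.

\bibitem{Myhill} J. Myhill, \emph{Creative sets}, Z. Math. Logik Grundlagen
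Math. 1 (1955), 97--108.

\bibitem{Steifer} T. Steifer, \emph{On the nonuniversality of Turing
equivalence}, arXiv:2612.13960.

\end{thebibliography}

\end{document}
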